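\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\br}{{\rm br}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CHL}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{On Deraux's non-arithmetic lattice in $PU(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Deraux's theorem that exactly one of the
exceptional Couwenberg-Heckman-Looijenga lattices in $PU(n,1)$,
$n\geq 3$, is non-arithmetic, and that it is commensurable to no
Deligne-Mostow lattice. The proof requires neither a classification of
braid group representations nor a description of the cusp groups.
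\end{abstract}

\maketitle

\section{Introduction}

By the work of Margulis~\cite{margulis}, Corlette~\cite{corlette} and
Gromov-Schoen~\cite{gs}, an irreducible symmetric space of non-compact
type can carry a non-arithmetic lattice only if it is a real or complex
hyperbolic space. In the real case, such lattices exist in every
dimension~\cite{gps}. They are much harder to find in $PU(n,1)$,
$n\geq 2$. Mostow~\cite{mostow80} constructed some for $n=2$, and the
hypergeometric groups of Deligne and Mostow~\cite{dm},~\cite{mostow88}
provide one commensurability class for $n=3$.

Couwenberg, Heckman and Looijenga~\cite{chl} extended the
hypergeometric construction to the mirror arrangement of any finite
unitary reflection group $G$. The resulting CHL lattices are generated
by complex reflections, whose order is prescribed on each $G$-orbit of
mirrors. They are written $\CHL(G,p)$, or $\CHL(G,p,q)$ when there are
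two orbits. The infinite families of reflection groups lead back to the
Deligne-Mostow lattices. For the exceptional groups of rank at least
four, Deraux~\cite{deraux} proved the following two results.

\begin{thm}\label{thm:all}
  Among the CHL lattices in $PU(n,1)$, $n\geq 3$, that come from
  irreducible exceptional complex reflection groups, all are arithmetic
  except for $\CHL(G_{29},3)$.
\end{thm}

\begin{thm}\label{thm:new}
  The adjoint trace field of $\CHL(G_{29},3)$ is $\Q(\sqrt3)$. This
  lattice is neither arithmetic nor cocompact, and no Deligne-Mostow
  lattice is commensurable to it.
\end{thm}

The proof in~\cite{deraux} has two long computational parts. In the
first, the braid relations are solved in matrices, one group at a time,
and the unwanted solutions are excluded by separate arguments
(signature, discreteness, cocompactness, weights of strata). In the
second, the cusp groups of $\CHL(G_{29},3)$ and of the non-arithmetic
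Deligne-Mostow lattice are worked out, partly by computer, so that their
horizontal and vertical translation lengths can be compared. We replace
each part by one observation.
\begin{enumerate}
\item The holonomy is an analytic deformation of the finite group $G$,
  and the traces we need can be read off from $G$ itself
  (Proposition~\ref{prop:trace}). This yields integral generators
  without solving matrix equations.
\item Three reflections of order $3$ (resp. $4$) that span a
  degenerate hyperplane force the translation lattice at a cusp to be
  commensurable to an Eisenstein (resp. Gaussian) lattice
  (Proposition~\ref{prop:cusp}). No lattice is of both kinds, so there
  is no need to exhibit a single translation.
\end{enumerate}

Several of the ingredients come from earlier work. From~\cite{deraux} we
keep the use of braid presentations and of the arithmeticity criterion,
the idea of comparing cusps, and the two triples of reflections that
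locate them. Describing a reflection group by cyclic products is
Vinberg's method~\cite{vinberg}. The argument for
Proposition~\ref{prop:trace} is a familiar one for Hecke algebras, where
it goes back to Springer and to Brou\'e-Michel~\cite{bm}; for real $G$,
the holonomy is already related to the Hecke algebra in section~3
of~\cite{chl}. The invariant in~(2) is the isogeny class of the abelian
variety at the cusp. It was formulated by Yu and
Zheng~\cite[Proposition~8.1]{yz}, who point out that it is essentially
the one used by Deraux. Yu~\cite{yu} applies it to a mirror stabilizer
in $\CHL(G_{29},3)$, relying on Deraux's computation of the cusp. Our
point is that this computation can be avoided.

The published results that we assume are stated in
sections~\ref{sec:chl},~\ref{sec:criterion} and~\ref{sec:heis}. None of
them is taken from~\cite{deraux}, and every calculation below can be
done by hand. Throughout, $\omega=e^{2\pi i/3}$ and
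$\varphi=(1+\sqrt5)/2$.

\section{Complex reflections and Gram matrices}\label{sec:basics}

We write a complex reflection of $V=\C^{n+1}$ as
$$
  R_j(x)=x+f_j(x)e_j,
$$
where $f_j$ is a linear form. Its \emph{mirror} is $\ker f_j$, its
\emph{polar vector} is $e_j$, and its \emph{multiplier} is
$z_j=1+f_j(e_j)$, a complex number of modulus one with $z_j\neq1$. Note
that $R_j^{-1}(x)=x-z_j^{-1}f_j(x)e_j$.

Given several reflections, we put $a_{jk}=f_j(e_k)$, so that
$$
  R_je_k=e_k+a_{jk}e_j,\qquad a_{jj}=z_j-1.
$$
Replacing each $e_j$ by $t_je_j$ multiplies $a_{jk}$ by $t_k/t_j$. This
does not affect cyclic products such as
$a_{jk}a_{kj}=\tr\,(R_j-1)(R_k-1)$.

If the $R_j$ preserve a non-degenerate Hermitian form, then
$\ker f_j=e_j^\perp$. Hence the Gram matrix
$H_{jk}=\langle e_k,e_j\rangle$ has non-zero diagonal entries, and
\begin{equation}\label{eq:gram}
  a_{jk}=(z_j-1)\frac{H_{jk}}{H_{jj}},\qquad
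  g_{jk}:=\frac{|H_{jk}|^2}{H_{jj}H_{kk}}
         =\frac{a_{jk}a_{kj}}{(z_j-1)(z_k-1)}.
\end{equation}

\begin{prop}\label{prop:definite}
  A tridiagonal $4\times4$ Hermitian matrix with non-zero diagonal
  entries is definite if $g_{12},g_{23},g_{34}\in(0,1)$ and
  $g_{23}<(1-g_{12})(1-g_{34})$.
\end{prop}

\begin{proof}
  The diagonal entries all have the same sign, so we may assume that
  they equal $1$. The leading principal minors are then $1$, $1-g_{12}$,
  $1-g_{12}-g_{23}$ and $(1-g_{12})(1-g_{34})-g_{23}$, and they are
  positive.
\end{proof}

\section{The CHL construction}\label{sec:chl}

Let $G\subset U(n+1)$ be either $W(B_4)$ or one of the groups in
Table~\ref{tab:list} (appendix~\ref{sec:list}). These are all the
exceptional groups of rank at least four other than $G_{32}$, which we
deal with at the end of this section. Their reflections have order two.
Let $V^0$ be the complement of the mirrors, and let $B=\pi_1(V^0/G)$ be
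the braid group. We write $\br_m(a,b)$ for the relation
$aba\cdots=bab\cdots$, with $m$ factors on each side.

The group $B$ is generated by loops $r_j$ around the images of the
mirrors, satisfying the relations below. This is due to
Brieskorn~\cite{brieskorn} in case~(a), and to
Bessis-Michel~\cite{bessismichel} and Bessis~\cite{bessis} in cases~(b)
and~(c). In a diagram, an edge labelled $m$ stands for $\br_m$, and the
absence of an edge for $\br_2$.
\begin{itemize}
\item[(a)] For a Coxeter group, the diagram is the Coxeter diagram,
  which is a tree with $n+1$ vertices. For $F_4$, $H_4$, $B_4$ it is the
  path $1,2,3,4$, with labels $(3,4,3)$, $(3,3,5)$, $(4,3,3)$
  respectively. For $E_6,E_7,E_8$ all labels are $3$.
\item[(b)] For $G_{29}$, $G_{33}$, $G_{34}$, the diagram is the path
  $1,2,\dots,n+1$ with all labels $3$, together with an edge $\{2,4\}$.
  That edge is labelled $4$ for $G_{29}$ and $3$ otherwise. In addition,
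  $\br_4(r_3,r_2r_4)$ holds.
\item[(c)] For $G_{31}$ there are five generators. The relation $\br_3$
  holds for the pairs $\{1,2\}$, $\{3,4\}$, $\{1,5\}$, $\{4,5\}$, the
  relation $\br_2$ holds for $\{1,3\}$, $\{1,4\}$, $\{2,4\}$, and
  $$
    r_5r_3r_2=r_3r_2r_5=r_2r_5r_3 .
  $$
  The images of $r_2,r_3,r_5$ in $G$ generate the rank two group
  $G(4,2,2)$, and no two of them commute (see~\cite{bmr}).
\end{itemize}
In every case the $r_j$ map to distinct reflections of $G$. Whenever
$\br_m(r_j,r_k)$ is listed, $r_jr_k$ maps to a rotation of angle
$2\pi/m$.

Let $\kappa$ assign a weight in $[0,1)$ to each $G$-orbit of mirrors,
and let $\kappa_j$ be the weight corresponding to $r_j$. The linear
holonomy of the Dunkl connection with these weights is a representation
$\rho_\kappa:B\to GL(V)$. We use the following facts
from~\cite{chl} (sections~2 and~3, Theorem~6.2 and section~8; for the
first, see also section~4 of~\cite{bmr}).
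\begin{itemize}
\item The representation $\rho_\kappa$ is analytic in $\kappa$, and
  $\rho_0$ is the natural map $B\to G$. The element
  $R_j=\rho_\kappa(r_j)$ is a complex reflection with multiplier
  $z_j=e^{\pi i(1-\kappa_j)}$.
\item The CHL lattices correspond to $\kappa_j=1-2/p_j$, so that
  $z_j=e^{2\pi i/p_j}$. For exceptional $G$, the orders $p_j$ that occur
  are those in Table~\ref{tab:list}. For these weights,
  $\Gamma=\rho_\kappa(B)$ preserves a Hermitian form of signature
  $(n,1)$, and the lattice is its image in $PU(n,1)$.
\end{itemize}
Such a $\Gamma$ is irreducible by Borel density, so the polar vectors
$e_j$ span $V$.

We also need some facts about the Deligne-Mostow list. Its only
non-arithmetic member in $PU(3,1)$ has weights $\mu=(3,3,3,3,5,7)/12$,
see~\cite{dm},~\cite{mostow88}. The cusps of a Deligne-Mostow quotient
correspond to the splittings of the weights into two sets of sum one, so
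this quotient has a single cusp. Allowing the four equal weights to be
permuted gives a finite extension of the lattice, which therefore also
has a single cusp. That extension is $\CHL(B_4,3,4)$, with $p_1=3$ and
$p_2=p_3=p_4=4$ (see section~6.3 of~\cite{chl} and section~4
of~\cite{volumes}).

Finally, $G_{32}$ produces the same lattices as $W(A_4)$,
see~\cite{chl}. These are Deligne-Mostow lattices in $PU(3,1)$ with five
equal weights, so they are arithmetic, and we do not consider them
again.

\section{The arithmeticity criterion}\label{sec:criterion}

For $\gamma\in U(n,1)$, the trace of $\gamma$ in the adjoint
representation of $PU(n,1)$ is $|\tr\,\gamma|^2-1$. The adjoint trace
field of $\Gamma$ is thus generated by the numbers $|\tr\,\gamma|^2$,
$\gamma\in\Gamma$. The following criterion is Lemma~4.1
of~\cite{mostow80}; see also section~12.2 of~\cite{dm}.

\begin{thm}\label{thm:criterion}
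  Let $\LL\subset\C$ be a CM field, and let $H$ be a Hermitian matrix
  over $\LL$ of signature $(n,1)$. Suppose that
  $\Gamma\subset U(H,\OO_\LL)$ projects to a lattice in $PU(n,1)$. This
  lattice is arithmetic if and only if $H^\sigma$ is definite for every
  embedding $\sigma:\LL\to\C$ that is not the identity on the adjoint
  trace field.
\end{thm}

The adjoint trace field lies in $\LL\cap\R$. To prove arithmeticity, it
is therefore enough to test the embeddings that are not the identity on
$\LL\cap\R$. There are none when $\LL$ is imaginary quadratic.

\section{Integral generators and arithmeticity}\label{sec:generators}

\subsection{Traces along the deformation}\label{sec:traces}

\begin{prop}\label{prop:trace}
  Let $c=r_{j_1}\cdots r_{j_d}$, and suppose that some power $c^N$,
  $N\geq1$, commutes with each factor. Suppose also that for $\kappa=0$
  the polar vectors of the factors are linearly independent and pairwise
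  non-orthogonal. Then $\tau_\kappa=\tr\,\rho_\kappa(c)-(n+1-d)$
  satisfies
  $$
    \tau_\kappa=\tau_0\,e^{-\pi i(\kappa_{j_1}+\dots+\kappa_{j_d})/d}
    \quad\text{for all }\kappa .
  $$
\end{prop}

\begin{proof}
  By analyticity we may take $\kappa$ small. The polar vectors of the
  factors then span a space $W$ of dimension $d$, and the corresponding
  $a_{jk}$ are non-zero. Since $T=\rho_\kappa(c^N)$ commutes with the
  rank one map $R_j-1$, there is a scalar $\lambda_j$ with
  $Te_j=\lambda_je_j$ and $f_j\circ T=\lambda_jf_j$. Evaluating
  $f_j(Te_k)$ gives $\lambda_j=\lambda_k$, so $T$ is scalar on $W$.

  The ratios of the eigenvalues of $\rho_\kappa(c)|_W$ are therefore
  $N$-th roots of unity, and by continuity they are constant. So these
  eigenvalues are the ones for $\kappa=0$, multiplied by a common factor
  $t$ close to $1$. As $\rho_\kappa(c)$ is trivial on $V/W$, their sum
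  is $\tau_\kappa$ and their product is
  $\det\rho_\kappa(c)=z_{j_1}\cdots z_{j_d}$. Thus $\tau_\kappa=t\tau_0$
  and $t^d=e^{-\pi i(\kappa_{j_1}+\dots+\kappa_{j_d})}$.
\end{proof}

Suppose that $\br_m(r_j,r_k)$ is one of the listed relations. If $m=2$,
then $a_{jk}=a_{kj}=0$. Indeed, commuting reflections with independent
polar vectors satisfy $(R_j-1)(R_k-1)=0$, and this identity extends from
small $\kappa$ to all $\kappa$. If $m\geq3$, then $(r_jr_k)^m$ commutes
with $r_j$ and $r_k$, and Proposition~\ref{prop:trace} reads
$$
  z_j+z_k+a_{jk}a_{kj}=2\cos(2\pi/m)\,e^{-\pi i(\kappa_j+\kappa_k)/2}.
$$
For odd $m$ the two generators are conjugate, so $z_j=z_k$ and the
exponential equals $-z_j$. We obtain
\begin{equation}\label{eq:edges}
  a_{jk}a_{kj}=
  \begin{cases}
    -z_j          & \text{if } m=3,\\
    -(z_j+z_k)    & \text{if } m=4,\\
    -\varphi^2z_j & \text{if } m=5.
  \end{cases}
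\end{equation}
For a CHL lattice, equation~\eqref{eq:gram} turns these three values
into
\begin{equation}\label{eq:g}
  g_{jk}=\frac{1}{4\sin^2\frac{\pi}{p_j}},\qquad
  g_{jk}=\frac{1+\cot\frac{\pi}{p_j}\cot\frac{\pi}{p_k}}{2},\qquad
  g_{jk}=\frac{\varphi^2}{4\sin^2\frac{\pi}{p_j}}
\end{equation}
respectively. In particular, none of them is zero.

\subsection{Integrality}\label{sec:integrality}

Fix a lattice in Table~\ref{tab:list}, and let $\K$ be the field
generated by the traces of the finite group $G$. Let $\LL$ be the field
generated by the multipliers $z_j$ over $\K$ if $G\neq G_{31}$, and over
$\Q$ if $G=G_{31}$. It is a CM field of degree two or four. When all the
multipliers are equal, we call them $z$.

\begin{prop}\label{prop:integral}
  After rescaling the polar vectors and the Hermitian form,
  $e_1,\dots,e_{n+1}$ is a basis in which $H$ has entries in $\LL$ and
  $\Gamma\subset U(H,\OO_\LL)$.
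\end{prop}

\begin{proof}
  We will arrange that all $a_{jk}$ lie in $\OO_\LL$, and for $G_{31}$
  that $e_5=-e_2-e_3$. Then $e_1,\dots,e_{n+1}$ is a basis in which the
  $R_j^{\pm1}$ are integral. The pairs with $a_{jk}\neq0$ will connect
  all the basis vectors. If we scale the form so that $H_{11}=\pm1$,
  equation~\eqref{eq:gram} and $H_{kj}=\overline{H_{jk}}$ then show, one
  edge at a time, that $H$ has entries in $\LL$.

  \smallskip
  \noindent\textbf{(a) Coxeter groups.}
  Since the diagram is a tree, we can scale the $e_j$ so that $a_{jk}=1$
  for each edge with $j>k$. Then $a_{kj}$ is given by~\eqref{eq:edges},
  and lies in $\OO_\LL$.

  \smallskip
  \noindent\textbf{(b) The groups $G_{29}$, $G_{33}$, $G_{34}$.}
  In the same way we arrange that $a_{j+1,j}=1$ and $a_{j,j+1}=-z$.
  By~\eqref{eq:gram}, the $H_{jj}$ are then all equal, so that
  $a_{42}=-z\,\overline{a_{24}}$. It remains to see that
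  $a_{24}\in\OO_\LL$.

  Let $c=r_3r_2r_4$. We claim that $c^8$ commutes with $r_2,r_3,r_4$
  (compare~\cite{bmr}). Put $\delta=r_2r_4$ and $y=r_3\delta r_3$. The
  relation $\br_4(r_3,\delta)$ says that $c^2=y\delta=\delta y$, and
  implies that $c^2$ commutes with $r_3$. The relations of length three
  give $yr_4=r_2y$, whence
  $$
    y^2r_4y^{-2}=y(\delta r_4^{-1})y^{-1}=\delta r_2^{-1}
    =\delta r_4\delta^{-1}.
  $$
  On $\langle r_2,r_4\rangle=\langle\delta,r_4\rangle$, conjugation by
  $c^8=y^4\delta^4$ therefore agrees with conjugation by $\delta^6$. The
  latter is trivial, since $\delta^2$ or $\delta^3$ is central in that
  subgroup. This proves the claim.

  Proposition~\ref{prop:trace} now gives $\tau_\kappa=-z\tau_0$, and
  $\tau_0\in\OO_\K$ because $G$ is finite. Expanding the trace of
  $R_3R_2R_4$, we get
  \begin{equation}\label{eq:triangle}
  \begin{split}
    -z\tau_0&=3z+a_{23}a_{32}+a_{34}a_{43}+a_{24}a_{42}
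              +a_{32}a_{24}a_{43}\\
            &=z+a_{24}a_{42}+a_{24}.
  \end{split}
  \end{equation}
  Since $a_{24}a_{42}$ is $-z$ or $-2z$, this shows that
  $a_{24}\in\OO_\LL$.

  \smallskip
  \noindent\textbf{(c) The group $G_{31}$.}
  The element $C=R_5R_3R_2$ commutes with its factors. For small
  $\kappa$ it is therefore a scalar $\lambda$ on the span $W$ of
  $e_2,e_3,e_5$, as in the proof of Proposition~\ref{prop:trace}. For
  $\kappa=0$, the space $W$ is a plane, and $C$ has eigenvalues
  $\lambda,\lambda,1,1$ with $\lambda^2=-1$. For small $\kappa$, then,
  $C$ has no triple eigenvalue, so $W$ is still a plane and
  $\lambda^2=\det C=z^3$. Thus
  $$
    \lambda=z\nu,\qquad \nu=\varepsilon e^{\pi i(1-\kappa)/2},
    \qquad \nu^2=z,
  $$
  with a sign $\varepsilon$ independent of $\kappa$. By analyticity, the
  identities $(C-z\nu)(R_j-1)=0$ for $j=2,3,5$, and the inequality
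  $\dim W\leq2$, hold for all $\kappa$.

  Now take $p=3$ or $5$. The five polar vectors span $\C^4$, so
  $e_2,e_3,e_5$ satisfy exactly one linear relation up to scale. For any
  cyclic permutation $(j,k,l)$ of $(2,3,5)$ we have
  $R_lR_kR_je_j=z\nu e_j$. Equivalently $R_ke_j=\nu R_l^{-1}e_j$, that
  is,
  $$
    (1-\nu)e_j+a_{kj}e_k+\nu^{-1}a_{lj}e_l=0.
  $$
  As $\nu\neq1$, the relation involves all three vectors, and we scale
  them so that it reads $e_2+e_3+e_5=0$. Then $a_{kj}=1-\nu$ and
  $a_{lj}=\nu(1-\nu)$.

  Next, scale $e_1$ and $e_4$ so that $a_{12}=a_{43}=1$. Since
  $a_{13}=a_{42}=0$, the linear relation gives $a_{15}=a_{45}=-1$.
  By~\eqref{eq:edges}, $a_{21}=a_{34}=-z$ and $a_{51}=a_{54}=z$. So all
  the $a_{jk}$ lie in $\Z[\nu]$, which equals $\Z[z]$ because $p$ is
  odd.
\end{proof}

For $G_{31}$ we will need the sign $\varepsilon$. The matrix $H$ is
tridiagonal, and $g_{23}=\nu(1-\nu)^2/(\nu^2-1)^2=1/(2+\nu+\bar\nu)$. If
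$\varepsilon$ were $1$, then for $p=3$ we would have
$g_{12}=g_{23}=g_{34}=1/3$, and $H$ would be definite by
Proposition~\ref{prop:definite}. Hence $\varepsilon=-1$ for the whole
family, and
\begin{equation}\label{eq:g31}
  g_{23}=\frac{1}{2-2\cos\frac{\pi}{5}}=\frac{3+\sqrt5}{2}
  \quad\text{for }\CHL(G_{31},5).
\end{equation}

\subsection{The proof of Theorem~\ref{thm:all}}

By Proposition~\ref{prop:integral}, Theorem~\ref{thm:criterion} applies
to each of the 23 lattices in Table~\ref{tab:list}. For fourteen of them
$\LL$ is imaginary quadratic, so these are arithmetic. Another one is
$\CHL(G_{29},3)$, which is treated in section~\ref{sec:new}.

In the remaining eight cases, $H$ is a tridiagonal $4\times4$ matrix and
$\LL\cap\R$ is a real quadratic field. Let $\sigma$ be an embedding of
$\LL$ that is not the identity on this field. The numbers
$g^\sigma_{jk}$ attached to $H^\sigma$ are obtained from~\eqref{eq:g}
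and~\eqref{eq:g31} by changing the sign of the square root. They are
listed below, with decimals rounded to two places.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|c|c|}
\hline
 & g_{12}^\sigma & g_{34}^\sigma & g_{23}^\sigma
 & (1-g_{12}^\sigma)(1-g_{34}^\sigma)\\
\hline
\CHL(G_{28},2,5)  & \frac14 & \frac{5-\sqrt5}{10} & \frac12 & 0.54\\
\CHL(G_{28},2,8)  & \frac14 & \frac{2-\sqrt2}{2}  & \frac12 & 0.53\\
\CHL(G_{28},2,12) & \frac14 & 2-\sqrt3            & \frac12 & 0.55\\
\CHL(G_{28},3,4)  & \frac13 & \frac12
                  & \frac{3-\sqrt3}{6}\approx0.21 & 0.33\\
\CHL(G_{28},3,12) & \frac13 & 2-\sqrt3
                  & \frac{3-\sqrt3}{3}\approx0.42 & 0.49\\
\CHL(G_{30},3)    & \frac13 & \frac{3-\sqrt5}{6}  & \frac13 & 0.58\\
\CHL(G_{30},5)    & \frac{5-\sqrt5}{10} & \frac{5-2\sqrt5}{5}
                  & \frac{5-\sqrt5}{10}\approx0.28 & 0.65\\
\CHL(G_{31},5)    & \frac{5-\sqrt5}{10} & \frac{5-\sqrt5}{10}
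                  & \frac{3-\sqrt5}{2}\approx0.38 & 0.52\\
\hline
\end{array}
$$
In every row, Proposition~\ref{prop:definite} shows that $H^\sigma$ is
definite. These eight lattices are therefore arithmetic. \qed

\section{The proof of Theorem~\ref{thm:new}}\label{sec:new}

\subsection{Cusps and their translation lattices}\label{sec:heis}

Let $v\in\C^{3,1}$ be a non-zero null vector. Let $N_v$ be the
Heisenberg group at $v$, consisting of the unitary maps that fix $v$ and
act trivially on $E=v^\perp/\C v\simeq\C^2$. For any $x$ with
$\langle x,v\rangle=1$, the map $u\mapsto u(x)-x$ identifies
$N_v/[N_v,N_v]$ with $E$, independently of $x$. Conjugation by a unitary
map fixing $v$ corresponds to its linear action on $E$.

We recall the standard structure of cusps (see~\cite{gr}, and
chapters~II and~XIII of~\cite{raghunathan}). The cusps of the quotient
by a lattice correspond to its orbits of parabolic fixed points; in
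particular, a cocompact lattice has no such points. If $[v]$ is a
parabolic fixed point, then the lattice meets $N_v$ in a lattice of
$N_v$, whose image $\Lambda$ is a lattice in $E$.

Say that $[v]$ has \emph{type} $z$ if the rational span $\Q\Lambda$ is
stable under multiplication by $z$. This does not depend on the scaling
of $v$. Passing to a subgroup of finite index changes neither the
parabolic fixed points nor the spaces $\Q\Lambda$, so it preserves
types. Conjugating by an isometry preserves the types $i$ and $\omega$,
even if the isometry is antiholomorphic.

\begin{prop}\label{prop:cusp}
  Suppose that $\Gamma\subset U(3,1)$ projects to a lattice, and
  contains three complex reflections with the same multiplier
  $z\in\{i,\omega\}$. Suppose that their polar vectors are linearly
  independent and have a singular Gram matrix. Then the lattice has a
  parabolic fixed point of type $z$.
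\end{prop}

\begin{proof}
  The polar vectors span a degenerate hyperplane $v^\perp$, with $v$
  null. In particular they are positive, so a point of the ball fixed by
  one of the reflections lies on its mirror. The three mirrors meet only
  in $\C v$. Hence the group $\Delta$ generated by the three reflections
  fixes the vector $v$, but no point of the ball.

  It follows that $\Delta$ is infinite. Being finitely generated and
  linear, it contains an element of infinite order, by Schur's theorem.
  This element is not elliptic, since the lattice is discrete and
  $\Delta$ contains no non-trivial scalar. It is not loxodromic, since
  it fixes a null vector. So $[v]$ is a parabolic fixed point.

  The lattice $\Lambda\subset E$ is invariant under $\Delta$. Choose two
  of the reflections, $R$ and $R'$, whose polar vectors give a basis of
  $E$. Since $\Lambda$ spans $E$, there are non-zero vectors
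  $w\in(R-1)\Lambda$ and $w'\in(R'-1)\Lambda$. They lie in $\Lambda$,
  and they are multiples of the two basis vectors. Therefore
  $$
    w,\qquad Rw=zw,\qquad w',\qquad R'w'=zw'
  $$
  are four $\R$-independent elements of $\Lambda$. This gives
  $\Q\Lambda=\Q(z)w\oplus\Q(z)w'$.
\end{proof}

\subsection{The lattice $\CHL(G_{29},3)$}

By~\eqref{eq:g}, we have $g_{12}=1/3$ and $g_{24}=2/3$, while
$g_{14}=0$. The Gram determinant of $e_1,e_2,e_4$ is a multiple of
$1-g_{12}-g_{24}$, so it vanishes. By Proposition~\ref{prop:cusp}, the
lattice has a parabolic fixed point of type $\omega$. In particular, it
is not cocompact.

Here $\LL=\Q(i,\omega)$, so the adjoint trace field is contained in
$\Q(\sqrt3)$. In the notation of part~(b) of the proof of
Proposition~\ref{prop:integral}, we have
$-\omega|a_{24}|^2=a_{24}a_{42}=-2\omega$, and
equation~\eqref{eq:triangle} gives $a_{24}=\omega(1-\tau_0)$. Thus the
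Gaussian integer $\tau_0$ satisfies $|1-\tau_0|^2=2$, and it is not
real. It follows that
$$
  |\tr(R_3R_2R_4)|^2=|1-\omega\tau_0|^2
  =1+|\tau_0|^2+{\rm Re}\,\tau_0+\sqrt3\,{\rm Im}\,\tau_0
$$
is irrational, so the adjoint trace field equals $\Q(\sqrt3)$.

The vanishing principal minor of $H$ also vanishes in every Galois
conjugate, so no $H^\sigma$ is definite. By Theorem~\ref{thm:criterion},
the lattice is not arithmetic.

\subsection{Comparison with the Deligne-Mostow lattice}

Arithmeticity is a commensurability invariant, so by
section~\ref{sec:chl} we only need to compare $\CHL(G_{29},3)$ with
$\CHL(B_4,3,4)$. In the latter group, $R_2,R_3,R_4$ have multiplier $i$,
with $g_{23}=g_{34}=1/2$ and $g_{24}=0$. The Gram determinant of the
basis vectors $e_2,e_3,e_4$ is a multiple of $1-g_{23}-g_{34}=0$, so
Proposition~\ref{prop:cusp} gives a parabolic fixed point of type $i$.
Since there is only one cusp, every parabolic fixed point has type $i$.

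If the two lattices were commensurable up to conjugation, then
$\CHL(G_{29},3)$ would have a parabolic fixed point of both types
$\omega$ and $i$. The corresponding space $\Q\Lambda$ would be stable
under $-i(2\omega+1)=\sqrt3$. For any non-zero $w\in\Lambda$, we would
then have $m\sqrt3\,w\in\Lambda$ for some integer $m\geq1$. This
contradicts the discreteness of $\Lambda$, and completes the proof of
Theorem~\ref{thm:new}. \qed

\appendix
\section{The list of lattices}\label{sec:list}

Table~\ref{tab:list} gives the orders $p$, or $(p,q)$, from section~8
of~\cite{chl}, sorted by the degree of the field $\LL$ of
section~\ref{sec:integrality}. For $G_{28}$, the convention is
$p_1=p_2=p$ and $p_3=p_4=q$. The fields $\K$ can be found in the tables
of~\cite{bmr}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
$G$ & $n$ & $\K$ & $[\LL:\Q]=2$ & $[\LL:\Q]=4$\\
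\hline
$G_{28}=W(F_4)$ & 3 & $\Q$ & $(2,4),(2,6),(3,3),$ & $(2,5),(2,8),(2,12),$\\
                &   &      & $(3,6),(4,4),(6,6)$  & $(3,4),(3,12)$\\
$G_{29}$        & 3 & $\Q(i)$      & $4$   & $3$\\
$G_{30}=W(H_4)$ & 3 & $\Q(\sqrt5)$ &       & $3,5$\\
$G_{31}$        & 3 & $\Q(i)$      & $3$   & $5$\\
$G_{33}$        & 4 & $\Q(\omega)$ & $3$   & \\
$G_{34}$        & 5 & $\Q(\omega)$ & $3$   & \\
$G_{35}=W(E_6)$ & 5 & $\Q$         & $3,4$ & \\
$G_{36}=W(E_7)$ & 6 & $\Q$         & $3$   & \\
$G_{37}=W(E_8)$ & 7 & $\Q$         & $3$   & \\
\hline
\end{tabular}
\medskip
\caption{The exceptional CHL lattices in $PU(n,1)$, $n\geq3$.}
\label{tab:list}
\end{table}

\end{document}
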